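\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{customthm}{Theorem}
\newtheorem{customconj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\nr}{\mathrm{nr}}
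\newcommand{\BMHP}{\mathbf{(BMHP)}}
\newcommand{\BMWA}{\mathbf{(BMWA)}}
\newcommand{\PD}{\mathbf{(D)}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\pfr}{\mathfrak{p}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\title{Descent for rational points without rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y\to X$ be a torsor under a linear algebraic group $G$ over a number field. The descent formula expresses the Brauer--Manin set of $X$ in terms of those of the twists of $Y$. For rationally connected $Y$, it was proved by Linh when $G$ is connected and by Demeio when $G$ is finite and solvable. We prove it for groups with solvable component group under a purely topological hypothesis: the quotients of $Y$ along a normal series of $G$ should have compactifications with trivial first homology. No finiteness of Brauer groups is assumed. The theorem covers all torsors under connected groups over simply connected varieties, all abelian covers between simply connected varieties, and all solvable quotients of K3 surfaces other than Enriques surfaces. We also show that the formula can fail for a one-dimensional torus when the fundamental group has order $2$.
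\end{abstract}

{\em 2020 Mathematics subject classifications (MSC).} 11R34, 14F22, 14G05, 14G12.

\tableofcontents

\section{Introduction}

\subsection{The Brauer--Manin set and the descent formula}

Let $k$ be a number field. All varieties in this article are smooth and geometrically integral. For a $k$-variety $X$, we give $X(k_\Omega)=\prod_vX(k_v)$ the product topology. The {\em Brauer--Manin set}
\[
X(k_\Omega)^{\nr}=\Big\{(x_v)\in X(k_\Omega):\ \sum_v\inv_v\alpha(x_v)=0\text{ for all }\alpha\in\Br_{\nr}(X)\Big\}
\]
is closed and contains $X(k)$. As in \cite{Linh}, we write $\BMHP$ for the property that $X(k)$ is nonempty as soon as this set is, and $\BMWA$ for the property that $X(k)$ is dense in it.

Let $f:Y\to X$ be a torsor under a linear algebraic $k$-group $G$, with twists $f^\sigma:Y^\sigma\to X$. Both properties pass from the $Y^\sigma$ to $X$ whenever one has the {\em descent formula}
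\begin{equation}\label{eq:descent}
X(k_\Omega)^{\nr}=\overline{\bigcup_{[\sigma]\in\H^1(k,G)}f^\sigma\big(Y^\sigma(k_\Omega)^{\nr}\big)}.
\end{equation}
The inclusion $\supseteq$ always holds. The other one is the usual route to the following conjecture \cite[Conjecture 3.7.4]{Wit}.

\begin{customconj}[Wittenberg]\label{conj}
If $Y$ is rationally connected and all the $Y^\sigma$ satisfy $\BMWA$, then so does $X$.
\end{customconj}

The descent method goes back to Colliot-Th\'el\`ene and Sansuc \cite{CTSa}. For rationally connected $Y$, formula \eqref{eq:descent} is due to Harpaz and Wittenberg for tori \cite{HW20} and finite supersolvable groups \cite{HW24}, to Linh for connected groups \cite[Theorem 1]{Linh}, and to Demeio for finite solvable groups \cite[Theorem 4.3]{Dem26}.

Less is known for other varieties. Using Cao's work \cite{Cao}, Tian \cite{Tian} proved \eqref{eq:descent} for connected $G$ when a smooth compactification of $Y$ has no nontrivial abelian \'etale cover over $\bar k$ and $\Br_{\nr}(Y)/\Br(k)$ is finite. For ramified finite covers, \cite[\S14.2.5]{CTS} and \cite{Dem21} compare $X(k_\Omega)^{\nr}$ with the images of the sets $Y^\sigma(k_\Omega)$, with no Brauer--Manin condition on the covers. Finally, Harari and Skorobogatov \cite{HS} showed that \eqref{eq:descent} can fail for the K3 cover of an Enriques surface.

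We show that rational connectedness can be replaced by the following much weaker condition.

\begin{defn}
A variety $X$ is {\em $1$-acyclic} if a smooth compactification $X^c$ has no nontrivial connected abelian \'etale cover over $\bar k$.
\end{defn}

This means that $\H_1(X^c(\mathbb C),\Zbb)=0$, or equivalently that $\Pic(\bar X^c)$ is torsion-free. It depends only on the stable birational class of $\bar X$. Rationally connected varieties, K3 surfaces and smooth projective complete intersections of dimension at least $2$ are $1$-acyclic. Our conclusion is also a little stronger than \eqref{eq:descent}, since the local points are matched exactly.

\begin{defn}
The torsor $f:Y\to X$ has {\em property $\PD$} if, for every $x\in X(k_\Omega)^{\nr}$ and every finite set of places $S$, there are $\sigma\in\Z^1(k,G)$ and $y\in Y^\sigma(k_\Omega)^{\nr}$ with $f^\sigma(y_v)=x_v$ for all $v\in S$.
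\end{defn}

\begin{customthm}[Subsection \ref{ss:end}]\label{thm:main}
Let $Y\to X$ be a torsor under a linear algebraic group $G$ over a number field $k$. Suppose that there are normal $k$-subgroups
\[
G=G_0\supseteq G_1\supseteq\dots\supseteq G_r=G^\circ
\]
with commutative quotients $G_i/G_{i+1}$, such that $Y/G_0,\dots,Y/G_r$ are $1$-acyclic varieties. Then $Y\to X$ has property $\PD$. In particular \eqref{eq:descent} holds, and if all the $Y^\sigma$ satisfy $\BMHP$ (resp. $\BMWA$), then so does $X$.
\end{customthm}

The hypothesis on the intermediate quotients is often empty or automatic.

\begin{customthm}[Subsection \ref{ss:end}]\label{thm:cases}
The torsor $Y\to X$ has property $\PD$ in each of the following cases.
\begin{enumerate}
\item $G$ is connected and $X$ is $1$-acyclic.
\item $G/G^\circ$ is commutative, and $X$ and $Y$ are $1$-acyclic.
\item $G/G^\circ$ is solvable, $Y$ is $1$-acyclic, and $\H^i(Y^c,\Ocal)=0$ for $i>0$.
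\item $G$ is finite and solvable, $\bar Y$ is birational to a K3 surface, and $\bar X$ is not birational to an Enriques surface.
\end{enumerate}
\end{customthm}

Case (i) contains the theorems of Linh and Tian. It does not require $\Br_{\nr}(X)/\Br(k)$ to be finite, which is not known for $1$-acyclic varieties in general. Case (ii) applies to varieties of any Kodaira dimension. Case (iii) contains Demeio's descent theorem for torsors, which our proof does not use. By \cite{HS}, the exception in (iv) is needed. The hypothesis in (i) is needed as well.

\begin{customthm}[Subsection \ref{ss:example}]\label{thm:example}
There are a $\Qbb$-variety $X$ with $\pi_1(\bar X^c)=\Zbb/2$ and a torsor over $X$ under the torus $u^2+w^2=1$ for which \eqref{eq:descent} is false.
\end{customthm}

\subsection{The method and its limits}

The connected case follows quickly from Linh's adelic descent theorem and a theorem of Bright and Newton \cite{BN}. The main work concerns finite commutative groups, where we follow the plan of Demeio \cite{Dem26}. One passes to a quasi-trivial torus as in \cite{HW20,HW24}, creates local points by a pigeonhole argument going back to Shafarevich, and then removes the obstruction on one twist. For the last step one prescribes its third differences on a grid and applies a counting principle of Smith \cite{Smith}. Our relative classes are a group-theoretic form of Demeio's horizontal Brauer group, and their pairing with adelic points is an arithmetic Chern--Simons invariant in the sense of Kim \cite{Kim}.

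Rational connectedness enters that plan in two ways. It provides local sections, through the Graber--Harris--Starr theorem, and it makes the Brauer groups of the twists finite modulo constants and controllable by Hilbert's irreducibility theorem. We replace the first by allowing only ramification that already occurs in the geometry of the cover. We replace the second by forcing ramification at two primes, and then using a corestriction argument to reduce to finitely many classes. The remaining statement, Theorem \ref{thm:core}, concerns only cochains on fundamental groups. This makes the computation of third differences short, and no equidistribution at the archimedean places is needed.

We do not prove Conjecture \ref{conj} for arbitrary finite groups, which would solve the inverse Galois problem \cite{Wit}. Nor can we remove the hypothesis on the intermediate quotients in Theorem \ref{thm:main}; see Remark \ref{rem:class}.

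\subsection{Notations and conventions}

{\bf Fields.} We put $\Gamma=\Gal(\bar k/k)$ and $\Gamma_E=\Gal(\bar k/E)$ for $k\subseteq E\subseteq\bar k$. For a place $v$, we denote by $D_v\subseteq\Gamma$ a decomposition group and by $I_v$ its inertia subgroup. By the Artin--Schreier theorem, every involution of $\Gamma$ generates a decomposition group at a real place.

{\bf Cohomology.} Cochains are continuous. We write $\Lambda$ for the group of roots of unity of $\bar k$, in additive notation. Thus $\H^2(K,\Lambda)=\Br(K)$ for every field $K\supseteq k$. We use Tate's theorems $\H^3(k,\Lambda)=\H^3(k,\Gbb_m)=0$ and $\H^2(E,\Qbb/\Zbb)=0$ for number fields $E$, see \cite{NSW} and \cite[\S6.5]{Ser77}. A finite commutative $k$-group is identified with its $\Gamma$-module of $\bar k$-points. A finite $k$-group is called solvable if its group of $\bar k$-points is.

{\bf Twisting.} If $V\to U$ is a torsor under a commutative group, then $V^\sigma$ has class $[V]-[\sigma]$. So a point $x$ of $U$ lifts to $V^\sigma$ if and only if $[V](x)=[\sigma]$.

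\section{Preliminary remarks}

\subsection{Four known results}

\begin{thm}\label{thm:known}
Let $X$ be a $k$-variety.
\begin{enumerate}
\item {\em (Harari's formal lemma \cite{Har}, \cite[\S13.4]{CTS})} Let $B\subseteq\Br(X)$ be a finite subgroup, $x\in X(k_\Omega)^{\nr}$, and $S$ a finite set of places. There is $x'\in X(\Abb_k)^B$ with $x'_v=x_v$ for $v\in S$.
\item {\em (Bright--Newton \cite[Theorem D]{BN})} If $X$ is $1$-acyclic, there is a finite set of places $S_X$ such that every $\alpha\in\Br_{\nr}(X)$ is constant on $X(k_v)$ for every $v\notin S_X$.
\item {\em (Linh \cite[Theorem 3.9]{Linh}, see also \cite[Th\'eor\`eme 5.9]{Cao})} Let $f:Y\to X$ be a torsor under a connected linear group, and let $A\subseteq\Br(X)$ be the preimage of $\Br_{\nr}(Y)$. Then $X(\Abb_k)^A$ is the union of the sets $f^\sigma(Y^\sigma(\Abb_k)^{\Br_{\nr}(Y^\sigma)})$.
\item {\em (Borovoi \cite[Theorems 2.2 and 2.3]{Bor})} A homogeneous space of $\SL_d$ with connected or commutative geometric stabilizers satisfies $\BMHP$.
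\end{enumerate}
\end{thm}

\subsection{Inertia homomorphisms}

For the rest of this section, $M$ is a finite commutative $k$-group, and $V\to U$ is an $M$-torsor between varieties. We fix a geometric point of $\bar V$ and put
\[
\pi=\pi_1(U),\qquad\bar\pi=\pi_1(\bar U),\qquad\Pi=M\rtimes\Gamma.
\]
The Galois cover $\bar V\to U$ gives a surjection $\pi\to\Pi$, which maps $\bar\pi$ onto $M$.

A point of $U(\bar k((t)))$ gives a homomorphism $\Zhat(1)\to\bar\pi$, up to conjugation. We call the composite $\tau:\Zhat(1)\to M$ an {\em inertia homomorphism}. It is the class of the fibre of $V$ at that point. The set of inertia homomorphisms is stable under $\Gamma$ and unchanged by twisting. By the implicit function theorem, it is also unchanged if we shrink $U$.

\begin{lemm}\label{lem:inertia}
\begin{enumerate}
\item If $U$ is $1$-acyclic and $M\ne0$, there is a nonzero inertia homomorphism.
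\item If $V$ is $1$-acyclic and the images of the inertia homomorphisms generate $M$, then $U$ is $1$-acyclic.
\end{enumerate}
\end{lemm}
\begin{proof}
By purity of the branch locus and properness, a character of $\bar\pi$ factors through $\pi_1(\bar U^c)$ if and only if it is trivial at every $\bar k((t))$-point. This gives (i). In (ii), the restriction of such a character to $\pi_1(\bar V)$ is trivial at every $\bar k((t))$-point of $V$, hence is zero. So the character factors through $M$, where it kills a generating set.
\end{proof}

\subsection{Relative classes}\label{ss:relative}

For $\sigma\in\Z^1(k,M)$, let $s_\sigma:\Gamma\to\Pi$ be the section $\gamma\mapsto(\sigma(\gamma),\gamma)$. Then $\pi_1(V^\sigma)$ is the preimage of $s_\sigma(\Gamma)$ in $\pi$. A point $x_v\in U(k_v)$ determines a $\bar\pi$-conjugacy class of sections $\rho_v:D_v\to\pi$. Those which lift $s_\sigma|_{D_v}$ are exactly the sections attached to the points of $V^\sigma(k_v)$ above $x_v$.

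Let $\Rcal(V/U)$ be the second cohomology group of the cone of $C^\bullet(\Pi,\Lambda)\to C^\bullet(\pi,\Lambda)$. Its elements, the {\em relative classes}, are represented by pairs
\[
(c,\varphi)\in\Z^3(\Pi,\Lambda)\times C^2(\pi,\Lambda)\quad\text{with}\quad d\varphi=c\ \text{ on }\pi,
\]
modulo the pairs $(d\psi,\psi+d\xi)$ with $\psi\in C^2(\Pi,\Lambda)$ and $\xi\in C^1(\pi,\Lambda)$.

Let $\beta=[c,\varphi]$ and $\sigma\in\Z^1(k,M)$. As $\H^3(k,\Lambda)=0$, there is $\psi\in C^2(\Gamma,\Lambda)$ with $d\psi=s_\sigma^*c$. Then $\varphi-\psi$ is a cocycle on $\pi_1(V^\sigma)$. It defines $\beta^\sigma\in\Br(V^\sigma)$, which modulo $\Br(k)$ is independent of the choices and additive in $\beta$. For $y\in V^\sigma(\Abb_k)$ with sections $\rho_v$, we put
\begin{equation}\label{eq:pairing}
\langle y,\beta\rangle=\sum_v\inv_v\beta^\sigma(y_v)=\sum_v\inv_v\big(\rho_v^*\varphi-\psi|_{D_v}\big).
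\end{equation}

This is functorial. Let $V_1\to U_1$ be an $M_1$-torsor, $u:M_1\to M$ a homomorphism, and $V_1\to V^{\sigma_0}$ a $u$-equivariant morphism. With compatible base points, $\pi_1(U_1)\to\pi$ lies over the homomorphism $(m,\gamma)\mapsto(u(m)+\sigma_0(\gamma),\gamma)$. We get a pullback $\Rcal(V/U)\to\Rcal(V_1/U_1)$ and morphisms $V_1^\sigma\to V^{\sigma_0+u\sigma}$, which are compatible with \eqref{eq:pairing}.

We attach two invariants to $\beta$, both depending only on $[c]\in\H^3(\Pi,\Lambda)$. The first is the alternating $\Gamma$-equivariant trilinear form
\[
\theta_\beta:M^3\to\Lambda,\qquad\theta_\beta(m_1,m_2,m_3)=\sum_{w\in\mathfrak S_3}\operatorname{sgn}(w)\,c(m_{w(1)},m_{w(2)},m_{w(3)}).
\]
For the second, let $v$ be real and $m\in M^{D_v}$. As $\H^3(D_v,\Lambda)=0$, we have $\H^3(\Zhat\times D_v,\Lambda)=\H^2(D_v,\Lambda)=\frac12\Zbb/\Zbb$. We let $r_v(\beta,m)\in\frac12\Zbb/\Zbb$ be the pullback of $[c]$ along $(a,\gamma)\mapsto(am,\gamma)$.

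\begin{lemm}\label{lem:real}
Let $v$ be a real place at which $[\sigma]$ is trivial. For $y_v\in V^\sigma(k_v)$ and $m\in M(k_v)$, one has $\inv_v\beta^\sigma(my_v)-\inv_v\beta^\sigma(y_v)=r_v(\beta,m)$.
\end{lemm}
\begin{proof}
The section of $my_v$ is obtained from a section $\rho_v$ of $y_v$ by conjugating with some $g\in\bar\pi$ above $\pm m$. Write $\gamma'=g\gamma g^{-1}$. Expanding $d\varphi$ shows that $\varphi(\gamma_1,\gamma_2)-\varphi(\gamma_1',\gamma_2')$ differs by a coboundary from
\[
c(g,\gamma_1,\gamma_2)-c(\gamma_1',g,\gamma_2)+c(\gamma_1',\gamma_2',g).
\]
On $\rho_v(D_v)$, this is the $\H^2(D_v,\Lambda)$-component of the pullback of $c$ to $\Zhat\times D_v$ by the commuting pair $(\pm m,s_\sigma|_{D_v})$. This pair is $M$-conjugate to $(\pm m,s_0|_{D_v})$, and signs do not matter in $\frac12\Zbb/\Zbb$.
\end{proof}

\section{Torsors under connected groups}

\subsection{Removing the finiteness hypothesis}

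\begin{prop}\label{prop:connected}
A torsor $f:Y\to X$ under a connected linear group $G$ over a $1$-acyclic variety has property $\PD$.
\end{prop}
\begin{proof}
Let $A\subseteq\Br(X)$ be the preimage of $\Br_{\nr}(Y)$. We first show that $A/\Br_{\nr}(X)$ is finite. Let $\xi$ be one of the finitely many codimension $1$ points of $X^c$ outside $X$. The fraction field of the strict henselization of $\Ocal_{X^c,\xi}$ has cohomological dimension $1$, so $f$ has a section over it by Steinberg's theorem \cite[III.2.3]{Ser94}. Hence $f$ has a section over the fraction field of a discrete valuation ring $R\supseteq\Ocal_{X^c,\xi}$ with ramification index $1$ and with residue field $\kappa$ finite over $k(\xi)$. This section extends to $\Spec R\to Y^c$, so every $\alpha\in A$ is unramified over $R$. The residue of $\alpha$ at $\xi$ therefore lies in the kernel of $\H^1(k(\xi),\Qbb/\Zbb)\to\H^1(\kappa,\Qbb/\Zbb)$, which is finite. The claim follows by purity.

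As $A$ is torsion, $A=\Br_{\nr}(X)+B$ with $B$ finite. Let $x\in X(k_\Omega)^{\nr}$ and let $S\supseteq S_X$ be finite. Theorem \ref{thm:known}(i) gives $x'\in X(\Abb_k)^B$ equal to $x$ on $S$. By Theorem \ref{thm:known}(ii), $x'$ is still orthogonal to $\Br_{\nr}(X)$, hence to $A$. We conclude by Theorem \ref{thm:known}(iii).
\end{proof}

\subsection{A counterexample}\label{ss:example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $W$ be a smooth projective model of Iskovskikh's surface $u^2+w^2=(3-t^2)(t^2-2)$, and put $g=3-t^2$. It has adelic points, the group $\Br(W)/\Br(\Qbb)$ has order $2$ with generator $b=(-1,g)$, and $\sum_v\inv_vb=\frac12$ on all of $W(\Abb_\Qbb)$; see \cite{Isk} and \cite[\S7.1]{Sko}. Let $C$ be a K3 surface over $\Qbb$ with a rational point $c$ and an involution without fixed points. For instance, take a general intersection of three quadrics $q_i(x_0,x_1,x_2)+q_i'(x_3,x_4,x_5)=0$ through $(1:\dots:1)$.

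Let $X_0$ be the quotient of $\tilde X=C\times W\times W$ by the involution that acts on $C$ and exchanges the other two factors. Then $\pi_1(\bar X_0)=\Zbb/2$. Let $g_1,g_2$ and $b_1,b_2$ be the two pullbacks of $g$ and $b$ to $\tilde X$, and let $U_0\subseteq X_0$ be the image of the open set where $g_1$ and $g_2$ are units. Choose $p\in W(\Qbb_\Omega)$ at which $g$ is a unit, and let $x\in U_0(\Qbb_\Omega)$ be the image of $(c,p,p)$.

The three factors of $\tilde X$ are $1$-acyclic. By the K\"unneth formula for $\H^2(-,\Lambda)$ and the Hochschild--Serre spectral sequence, $\Br(\tilde X)$ is generated by $\Br(C)$, $b_1$ and $b_2$. Since $b_1-b_2$ is nonconstant on $W\times W$, every class coming from $\Br(X_0)$ lies in $\Br(C)+\Zbb(b_1+b_2)$. Hence $x\in U_0(\Qbb_\Omega)^{\nr}$.

There are a finite set $S$ and a neighbourhood of $(x_v)_{v\in S}$ such that every $x'\in U_0(\Qbb_\Omega)^{\nr}$ in this neighbourhood has the following two properties.
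\begin{itemize}
\item[(a)] The class $(-1,g_1g_2)$ vanishes at every $x'_v$. Indeed, it vanishes at every $x_v$. It is also the corestriction of $b_1$, so it lies in $\Br(X_0)$ and vanishes on $X_0(\Qbb_v)$ for almost all $v$.
\item[(b)] The family $x'$ lifts to $\tilde X(\Abb_\Qbb)$. Indeed, $x'$ is orthogonal to the classes $(a,[\tilde X])$ for $a\in\Qbb^\times$. By class field theory, the classes $[\tilde X](x'_v)$ come from a global quadratic character. This character is unramified outside a fixed finite set and trivial at the places of $S$, so it is trivial if $S$ is large.
\end{itemize}

Write $\N$ for the norm from $\Qbb(\sqrt{-1})$. Let $Y_1\to U_0$ be the torsor $\N(z)=g_1g_2$. On $Y_1$ consider the function $h=g_1+g_2+\operatorname{Tr}(z)$, and let $U_1\subseteq Y_1$ be the open set $h\neq0$. Let $Y_2\to U_1$ be the torsor $\N(z')=h$. As $\bar U_1$ is birational to $\bar X_0\times\mathbb P^1$, it suffices to show that \eqref{eq:descent} fails for one of these two torsors. Assume that it holds for both.

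Then some twist $\N(z)=ag_1g_2$, with $a\in\Qbb^\times$, has a point $y$ in its Brauer--Manin set whose image is close to $x$. By (a), $a$ is a norm everywhere locally, so we may take $a=1$. The fibre of $Y_1$ through $y_v$ is an open subset of $\mathbb P^1_{\Qbb_v}$. Unramified classes are constant on it and $h$ is not, so we may move $y$ into $U_1(\Qbb_\Omega)^{\nr}$. Hence some twist $\N(z')=a'h$ has a point $y'$ in its Brauer--Manin set whose image $x'$ is close to $x$. By (b), $x'$ lifts to a point $(c',p',p'')$. The identity $g_1h=\N(g_1+z)$ gives $b(p'_v)=(-1,h(y'_v))=(-1,a')$ in $\Br(\Qbb_v)$ for all $v$. So $\sum_v\inv_vb(p'_v)=0$, a contradiction.
\end{proof}

\section{Torsors under finite commutative groups}

In Subsections \ref{ss:calc}--\ref{ss:core}, $M\neq0$ is a finite $\Gamma$-module of exponent $e$, and $\tau:\Zhat(1)\to M$ is a homomorphism of groups whose image generates $M$ as a $\Gamma$-module. We also fix an $M$-torsor $V\to U$ between varieties, with $U$ quasi-projective and $1$-acyclic, of which $\tau$ is an inertia homomorphism.

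\subsection{Some calculations}\label{ss:calc}

Let $E/k$ be a finite Galois extension with group $\Delta$, such that $\Gamma_E$ acts trivially on $M$ and $\mu_e$. Put $Q=\Res_{E/k}\Gbb_m$. We identify $Q(\bar k)$ with $\prod_{\delta\in\Delta}\bar k^\times$, so that $q\in E^\times$ becomes $(\delta q)_\delta$. The Tate module $L_E=\prod_\Delta\Zhat(1)$ of $Q$ is induced from the $\Gamma_E$-module $\Zhat(1)$ in position $\delta=1$. So $\tau$ extends to a surjection of $\Gamma$-modules
\[
\tau_E:L_E\to M,
\]
which is the conjugate ${}^\delta\tau$ in position $\delta$. It defines an isogeny of tori $1\to M\to T\to Q\to1$. For a point $q$ of $Q$, let $[q]$ be the class of the fibre of $T$.

For $\sigma\in\Z^1(k,M)$, let $Z_\sigma$ be the quotient of $V^\sigma\times T$ by the diagonal action of $M$. It maps to $U\times Q$, and a point $(x,q)$ with values in a field lifts to $Z_\sigma$ if and only if $[V](x)=[\sigma]+[q]$.

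\begin{lemm}\label{lem:toric}
Let $x\in U(k_\Omega)^{\nr}$ and let $S$ be finite. There are $\sigma_0\in\Z^1(k,M)$ and $z\in Z_{\sigma_0}(k_\Omega)^{\nr}$ such that $z_v$ lies above $x_v$ for $v\in S$.
\end{lemm}
\begin{proof}
As $\H^1(k,Q)=0$, the map $\H^1(k,M)\to\H^1(k,T)$ is onto. So the twists of the $T$-torsor $Z_0\to U$ are the $Z_\sigma$, and Proposition \ref{prop:connected} applies.
\end{proof}

The next lemma says that $\theta_\beta$ and the $r_v(\beta,m)$ are the only parts of $[c]$ which survive on a large torus.

\begin{lemm}\label{lem:kill}
Let $\beta=[c,\varphi]$ satisfy $\theta_\beta=0$ and $r_v(\beta,m)=0$ for all real $v$ and all $m\in M(k_v)$. If $E$ is large enough, then for every $\sigma\in\Z^1(k,M)$ the class $[c]$ is killed by pullback along
\[
u_\sigma:L_E\rtimes\Gamma\to\Pi,\qquad(l,\gamma)\mapsto(\tau_E(l)+\sigma(\gamma),\gamma).
\]
\end{lemm}
\begin{proof}
We have $\H^i(L_E,\Lambda)=\Hom(\wedge^iL_E,\Lambda)$. So $\theta_\beta=0$ means that $[c]$ dies on $L_E$. In the Hochschild--Serre spectral sequence of $L_E\rtimes\Gamma$, the terms $E_2^{3,0}=\H^3(k,\Lambda)$ and $E_2^{2,1}=\H^2(E,\Qbb/\Zbb)$ vanish. Hence $u_\sigma^*[c]=0$ if and only if its component
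\[
\chi_{E,\sigma}\in E_\infty^{1,2}\subseteq\H^1(\Gamma,\H^2(L_E,\Lambda))
\]
is zero.

First let $\sigma=0$. The classes $\chi_{E,0}$ are compatible with the norm maps $L_{E'}\to L_E$. We must show that their image $\chi$ in $\H^1(\Gamma,A)$ vanishes, where $A=\varinjlim_E\H^2(L_E,\Lambda)$. Let $\zeta\in\varprojlim_EL_E$ be a generator of $\Zhat(1)$ placed in position $1$. Evaluating forms on the pairs $(s\zeta,t\zeta)$ identifies $A$ with the module of locally constant functions $a:\Gamma^2\to\Lambda$ such that $a(s,s)=0$ and $a(s,t)=-a(t,s)$.

Through $(s,t)\mapsto s^{-1}t$, this is the module of sections of a sheaf of $\Gamma$-modules on the profinite set $\Gamma/(g\sim g^{-1})$. The stalk $A_g$ consists of the restrictions to $\{s^{-1}t=g^{\pm1}\}$. Since cohomology commutes with direct limits, it is enough to show that $\chi$ dies in each $\H^1(\Gamma,A_g)$. We have $A_1=0$. If $g^2\ne1$, then $A_g$ is the module of locally constant functions $\Gamma\to\Lambda$, which is acyclic.

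If $g=\iota$ is an involution, then $A_\iota$ is coinduced from the $\langle\iota\rangle$-module $\H^2(\Zhat\zeta\oplus\Zhat\iota\zeta,\Lambda)$. By Shapiro's lemma, it suffices to show that $[c]$ dies on $(\Zhat\zeta\oplus\Zhat\iota\zeta)\rtimes\langle\iota\rangle$. With torsion coefficients, this group has the same cohomology as $\Zbb^2\rtimes\Zbb/2$, namely the equivariant cohomology of $(\mathbb R/\Zbb)^2$ for the exchange of the factors. The action is free outside the diagonal circle, with quotient of dimension $2$. So restriction to the diagonal is injective on $\H^3$. The restriction of $[c]$ to the diagonal is $r_v(\beta,\tau(\zeta)+\iota\tau(\zeta))$ for the real place with $D_v=\langle\iota\rangle$, and this is zero. Thus $u_0^*[c]=0$ for $E$ large.

Fix such an $E$, and consider $u:L_E\rtimes\Pi\to\Pi$, $(l,g)\mapsto\tau_E(l)g$. The class $u^*[c]$ has a component $\tilde\chi\in\H^1(\Pi,\H^2(L_E,\Lambda))$, and $\chi_{E,\sigma}=s_\sigma^*\tilde\chi$. The composite $L_E\rtimes(L_E\rtimes\Gamma)\to L_E\rtimes\Pi\to\Pi$ factors through $u_0$, by adding the two copies of $L_E$. Hence $u_0^*\tilde\chi=0$. As $u_0$ is onto and inflation is injective on $\H^1$, we get $\tilde\chi=0$.
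\end{proof}

We turn to third differences. Put $\Pi_3=M^3\rtimes\Pi$, and let $p_1,p_2,p_3:\Pi_3\to M$ be the projections, which are $1$-cocycles. For $\varepsilon\in\{0,1\}^3$, let $\operatorname{sgn}\varepsilon=(-1)^{3-\sum\varepsilon_i}$, and let $w_\varepsilon:\Pi_3\to\Pi$ be the homomorphism $(m_1,m_2,m_3,g)\mapsto(\sum\varepsilon_im_i)g$.

\begin{lemm}\label{lem:third}
For $\beta=[c,\varphi]$, there is $h\in C^2(\Pi_3,\Lambda)$ which vanishes on each of the three subgroups $\{m_i=0\}$ and satisfies
\[
\sum_\varepsilon\operatorname{sgn}\varepsilon\cdot w_\varepsilon^*c=\theta_\beta(p_1\cup p_2\cup p_3)+dh.
\]
\end{lemm}
\begin{proof}
Let $e_i$ be the endomorphism of $\Pi_3$ that replaces $m_i$ by $0$. Then $P=\prod_i(1-e_i^*)$ is an idempotent endomorphism of $C^\bullet(\Pi_3,\Lambda)$. It fixes the left-hand side, which is $Pw_{111}^*c$, and it fixes the cup product. It acts on the Hochschild--Serre spectral sequence for $M^3\subseteq\Pi_3$. By the K\"unneth formula and the divisibility of $\Lambda$, the group $P\H^i(M^3,\Lambda)$ is zero for $i<3$ and is $\Hom(M^{\otimes3},\Lambda)$ for $i=3$. So $P\H^3(\Pi_3,\Lambda)$ injects into $\Hom(M^{\otimes3},\Lambda)$. The injection sends a cocycle to its alternating sum over the orderings of $(m_1,0,0)$, $(0,m_2,0)$, $(0,0,m_3)$. Both of our cocycles map to $\theta_\beta$. Their difference is therefore a coboundary $dh'$, and $h=Ph'$ has the required properties.
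\end{proof}

\subsection{Classes with cyclic ramification}

Put $n=2e$. We view $\tau$ as a homomorphism $\mu_n\to M$ which kills $\mu_2$. Call a finite Galois extension $E/k$ {\em suitable} if $\Gamma_E$ acts trivially on $M$ and $\mu_n$, and if every involution of $\Delta=\Gal(E/k)$ either acts trivially on both $M$ and $\mu_n$, or acts by $-1$ on $\mu_n$. Suitable extensions exist. Otherwise, by compactness, some involution of $\Gamma$ would be of neither kind, whereas a complex conjugation acts by $-1$ on $\mu_n$.

Fix a suitable $E$. Let $\kappa$ be the Kummer map with values in $\H^1(-,\mu_n)$, and let $(-,-)_w$ be the Hilbert symbol of order $n$. For $q\in E^\times$ we have
\begin{equation}\label{eq:q}
[q]|_{\Gamma_E}=\sum_{\delta\in\Delta}{}^\delta\tau\circ\kappa(\delta q).
\end{equation}
The following is a variant of Shafarevich's construction; compare \cite[Chapter IX]{NSW} and \cite[\S9]{Dem26}.

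\begin{prop}\label{prop:scholz}
Let $F\supseteq E$ be a finite Galois extension of $k$, and let $\gamma$ lie in the commutator subgroup of $\Gal(F/E)$. Let $S$ be a finite set of places of $k$ containing the archimedean ones, those dividing $n$ and those ramified in $F$. Let $S_E$ be the set of places of $E$ above $S$. Suppose that $\mathbf q=(q_w)\in\prod_{w\in S_E}E_w^\times$ satisfies
\begin{equation}\label{eq:conditions}
\sum_{w\in S_E}\inv_w(\chi,q_w)=0,\qquad\sum_{w\in S_E}\big((\delta\mathbf q)_w,q_w\big)_w=0
\end{equation}
for all $\chi\in\Hom(\Gal(F/E),\Zbb/n)$ and all $\delta\in\Delta\setminus\{1\}$. Then there are $q\in E^\times$ and places $v_0,\dots,v_n\notin S$, of distinct residue characteristics, such that:
\begin{enumerate}
\item $q/q_w\in E_w^{\times n}$ for $w\in S_E$, and $[q]$ is unramified outside $S\cup\{v_0,\dots,v_n\}$;
\item each $v_a$ has a decomposition group $D_{v_a}\subseteq\Gamma_E$ whose Frobenius acts as $\gamma$ on $F$, and on which $[q]=\tau\circ\kappa(\varpi_a)$ for a uniformizer $\varpi_a$ of $k_{v_a}$.
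\end{enumerate}
\end{prop}
\begin{proof}
Call $p\in E^\times$ a {\em prime element} if $p\equiv q_w$ modulo $n$th powers for $w\in S_E$, and if its divisor outside $S_E$ is congruent modulo $n$ to a single prime $\pfr$, of degree $1$ over $k$ and with Frobenius class $\gamma$ in $\Gal(F/E)$.

There are prime elements with arbitrarily large residue characteristic and with prescribed unit classes modulo $n$th powers at the places of a finite set $S'$ disjoint from $S_E$. To see this, extend $\mathbf q$ to an id\`ele by these units and by $1$ elsewhere. Let $K$ be the maximal abelian extension of $E$ of exponent dividing $n$ which is unramified outside $S_E\cup S'$. Both $\gamma$ and, by \eqref{eq:conditions}, the Artin symbol of $\mathbf q$ are trivial on $K\cap F$. Chebotarev's theorem gives infinitely many $\pfr$ of degree $1$ whose Frobenius is $\gamma$ on $F$ and the inverse of that symbol on $K$. The product of $\mathbf q$ with a uniformizer at $\pfr$ is then principal, up to $n$th powers and units outside $S_E\cup S'$. This gives $p$.

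For functions $\lambda:\Delta\setminus\{1\}\to\mu_n$, put $\lambda^*(\delta)=\delta\lambda(\delta^{-1})$. Let $p,p'$ be prime elements which are equal or lie over different places of $k$. Define $\ell(p,p')(\delta)$ to be the power residue symbol $(\delta p/\pfr')_n$. By \eqref{eq:conditions}, the places of $S_E$ contribute zero to the reciprocity law for $(\delta p,p')$. So this law reads $(\delta p/\pfr')_n=(p'/\delta\pfr)_n$, that is,
\begin{equation}\label{eq:recip}
\ell(p,p')=\ell(p',p)^*.
\end{equation}
In particular $s=\ell(p,p)$ satisfies $s=s^*$. For each of the finitely many functions $s=s^*$, choose $\lambda_s$ such that $\lambda_s+\lambda_s^*$ equals $s$ where $\delta^2\neq1$ and vanishes where $\delta^2=1$.

We now keep one list of prime elements for each $s$, all empty at first, and we choose prime elements one at a time, with distinct residue characteristics. We impose the following on the next element $p$, for all $s$ at once. If the list of $s$ is currently $p_0,\dots,p_{b-1}$, then
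\[
\ell(p,p_a)=\begin{cases}-\lambda_s&\text{if }a=b-1,\\-\lambda_s^*&\text{if }a=0\text{ and }b=n,\\0&\text{otherwise.}\end{cases}
\]
These are conditions on the unit classes of $p$ at distinct primes, so they can be met. We then append $p$ to the list of $\ell(p,p)$.

Eventually the list of some $s$ has $n+1$ entries $p_0,\dots,p_n$. We stop and put $q=p_0\cdots p_n$, which satisfies (i). With indices modulo $n+1$, \eqref{eq:recip} gives $\ell(p_{a+1},p_a)=-\lambda_s$ and $\ell(p_{a-1},p_a)=-\lambda_s^*$, while $\ell(p_b,p_a)=0$ for the other $b\neq a$. Hence for $\delta\ne1$, the symbol $(\delta q/\pfr_a)_n$ is zero if $\delta^2\ne1$, and is $s(\delta)=\delta s(\delta)$ if $\delta^2=1$.

Consider \eqref{eq:q} at $\pfr_a$. If an involution $\delta$ acts by $-1$ on $\mu_n$, then $s(\delta)\in\mu_2$ is killed by ${}^\delta\tau$. For the other involutions ${}^\delta\tau=\tau$, and $\kappa(\delta q)$ is unramified. So \eqref{eq:q} becomes $\tau\circ\kappa(\varpi_a)$ for a uniformizer $\varpi_a$, which proves (ii).
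\end{proof}

\subsection{The method of Demeio}\label{ss:core}

\begin{thm}\label{thm:core}
Let $B\subseteq\Rcal(V/U)$ be a finite subgroup, $x\in U(k_\Omega)^{\nr}$, and $S$ a finite set of places. There are $\sigma\in\Z^1(k,M)$ and $y\in V^\sigma(\Abb_k)$ such that:
\begin{enumerate}
\item $y_v$ lies above $x_v$ for $v\in S$;
\item $\langle y,\beta\rangle=0$ for all $\beta\in B$;
\item there are two finite places $v\notin S$, of distinct residue characteristics, for which $I_v$ acts trivially on $M$ and $\sigma(I_v)$ generates the $\Gamma$-module $M$.
\end{enumerate}
\end{thm}

Let $B^0=\{\beta\in B:\theta_\beta=0\}$. We first prove the theorem under the assumption
\begin{equation}\label{eq:special}
\Sha^1(k,M)=0,\quad\text{and}\quad[c]=0\ \text{ for all }[c,\varphi]\in B^0.
\end{equation}

\begin{proof}[Proof under assumption \eqref{eq:special}]
{\em Step 1: local points.} Fix a suitable $E$, and take $\sigma_0$ and $z$ from Lemma \ref{lem:toric}. Represent each $\beta\in B$ by a pair $(c_\beta,\varphi_\beta)$, with $c_\beta=0$ if $\beta\in B^0$, and choose $h_\beta$ as in Lemma \ref{lem:third}. These cochains take values in some $\mu_N$ with $n\mid N$. Choose a finite quotient $\Phi$ of $\pi$ through which the $\varphi_\beta$, the action on $\mu_N$ and the map $\pi\to M\rtimes\Delta$ all factor. Let $\bar\Phi$ be the image of $\bar\pi$. A $\bar k((t))$-point defining $\tau$ gives a cyclic subgroup $C\subseteq\bar\Phi$ which maps onto $\tau(\mu_n)$.

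Choose a finite Galois extension $F/k$ containing $E$ and $\mu_{N|\Phi|}$, so large that the following hold:
\begin{itemize}
\item $\sigma_0$ vanishes on $\Gamma_F$, the $h_\beta$ factor through $M^3\rtimes(M\rtimes\Gal(F/k))$, and $\pi_1(U_F)$ has image $\bar\Phi$ in $\Phi$;
\item for $\beta\in B^0$, the cocycle $\varphi_\beta|_C$ is the coboundary of a cochain with values in $\Lambda\cap F$ (note that $\H^2(C,\Lambda)=0$);
\item the $\bar\Phi$-torsor $\tilde U\to U_F$ has a smooth projective equivariant compactification with an $F$-point fixed by $C$.
\end{itemize}
For the last condition, lift the $\bar k((t))$-point to a $\bar k((t^{1/|\Phi|}))$-point of $\tilde U$ and specialize it at $t=0$.

We claim the following, for any cocycle $\sigma$ and any finite place $v\nmid|\Phi|$.
\begin{itemize}
\item[$(*)$] If $D_v\subseteq\Gamma_F$ and $\sigma(D_v)\subseteq\tau(\mu_n)$, then $V^\sigma$ has a $k_v$-point with a section $\rho_v$ whose image in $\Phi$ lies in $C$.
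\end{itemize}
Indeed, $D_v^{\mathrm{ab}}/|\Phi|\cong(\Zbb/|\Phi|)^2$, so $\sigma|_{D_v}$ lifts to a homomorphism $\rho:D_v\to C$. The twist by $\rho$ of the compactification of $\tilde U$ is smooth and has a $k_v$-point. It therefore has one above $U$. The image of this point in $U(k_v)$ has a section inducing $\rho$, and this section lifts $s_\sigma|_{D_v}$.

{\em Step 2: a first twist.} Apply Theorem \ref{thm:known}(i) to $Z_{\sigma_0}$, to $z$, and to the finite group generated by the pullbacks of the classes
\[
[\varphi_\beta]\in\Br(U)\quad(\beta\in B^0),\qquad\cores_{E/k}(\chi,t),\ \ \cores_{E/k}(\delta t,t)_n\in\Br(Q).
\]
Here $t$ is the tautological unit on $Q\times_kE$, $\chi\in\Hom(\Gal(F/E),\Zbb/n)$ and $\delta\ne1$. We obtain an adelic point with image $(x'_v,q_v)_v$ in $U\times Q$, where $x'_v=x_v$ for $v\in S$.

Choose a finite set $S'\supseteq S$ such that, for each of these classes, the sum of the local invariants over $S'$ is zero. We also require $S'$ to contain the archimedean places, the divisors of $N|\Phi|$ and the places ramified in $F$. Finally, we require that the $\Phi$-cover extends to an \'etale cover of a smooth model of $U$ outside $S'$, and that every twist of $V$ unramified at $v\notin S'$ has an $\Ocal_v$-point. This is possible by the Lang--Weil estimates.

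Proposition \ref{prop:scholz}, applied with $S'$, $(q_v)_{v\in S'}$ and $\gamma=1$, gives $q\in E^\times$. Let $\sigma_1$ be a cocycle representing $[\sigma_0]+[q]$.

Call a cocycle $\sigma$ {\em admissible} if its class at each $v\in S'$ is $[V](x'_v)$, and if at each $v\notin S'$ it is either unramified or satisfies the hypothesis of $(*)$ for some choice of $D_v$. For instance, $\sigma_1$ is admissible. For admissible $\sigma$, call $y\in V^\sigma(\Abb_k)$ {\em admissible} if $y_v$ lies above $x'_v$ for $v\in S'$, is integral at the unramified $v\notin S'$, and is as in $(*)$ at the other places. Such points exist. For $\beta\in B^0$ we can take $\psi=0$ in \eqref{eq:pairing}. The terms for $v\in S'$ then add up to zero, and each of the others vanishes. Hence, for admissible $y$,
\[
\langle y,-\rangle\in W:=\Hom(B/B^0,\Qbb/\Zbb).
\]

{\em Step 3: the grid.} Choose $r$ so large that $|W|^{3r^2}(|W|-1)^{r^3}<|W|^{r^3}$. By counting, there is a function $\lambda:\{1,\dots,r\}^3\to W$ such that
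\begin{equation}\label{eq:smith}
\lambda(i,j,l)+f_1(j,l)+f_2(i,l)+f_3(i,j)\quad\text{has a zero, for all $W$-valued }f_1,f_2,f_3.
\end{equation}

We construct $3r$ cocycles $a_1,\dots,a_r,a'_1,\dots,a'_r,a''_1,\dots,a''_r$, in this order, and call them {\em blocks}. Each represents a class $[q]$ given by Proposition \ref{prop:scholz} with $\mathbf q=1$. In each application we use a set of places containing $S'$, and a field containing $F$ through whose Galois group $\sigma_1$ and all cochains constructed so far factor. The element $\gamma$ will always come from the commutator subgroup $[\Gamma_F,\Gamma_F]$, which is killed by $\sigma_1$ and by the earlier blocks. So the blocks are locally trivial on $S'$. Moreover, at a place outside $S'$ where one of the $3r+1$ cocycles $\sigma_1,a_i,a'_j,a''_l$ ramifies, it satisfies the hypothesis of $(*)$ and all the others are locally trivial.

The blocks constructed up to any stage define a homomorphism from $\Gamma_F$ to a power of $M$. Its image is $\Gamma$-stable, and the inertia groups show that it contains $\tau(\mu_n)$ in each factor. Hence this homomorphism is {\em surjective}.

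For the $a_i$ and $a'_j$ we take $\gamma=1$. Put $\widehat M=\Hom(M,\Lambda)$. The cocycle $\theta_\beta(a_i\cup a'_j,-)\in\Z^2(\Gamma,\widehat M)$ is locally trivial, since at each place one factor is trivial or both are unramified. By Poitou--Tate duality, $\Sha^2(k,\widehat M)$ is dual to $\Sha^1(k,M)=0$. So we can choose $\eta_{\beta ij}\in C^1(\Gamma,\widehat M)$ with
\[
d\eta_{\beta ij}=\theta_\beta(a_i\cup a'_j,-).
\]
For $\gamma\in[\Gamma_F,\Gamma_F]$, let $\omega_{ij}(\gamma)$ be the function
\[
B\to\Hom(\mu_n,\Lambda)=\tfrac1n\Zbb/\Zbb,\qquad\beta\mapsto\eta_{\beta ij}(\gamma)\circ\tau.
\]
It is additive in $\gamma$. For $g,g'\in\Gamma_F$, the equation for $d\eta_{\beta ij}$ gives
\[
\eta_{\beta ij}([g,g'])=\theta_\beta(a_i(g'),a'_j(g),-)-\theta_\beta(a_i(g),a'_j(g'),-).
\]
Thus $\omega_{ij}$ takes values in $W$. The homomorphisms $\beta\mapsto\theta_\beta(m,m',\tau(-))$ generate $W$, since their common kernel is $B^0$ by the $\Gamma$-equivariance of $\theta_\beta$. By the surjectivity noted above, we can choose $g$ on which $a_i$ is any given $m$ and the other blocks vanish, and similarly $g'$ for $a'_j$. Therefore $(\omega_{ij})_{i,j}$ maps $[\Gamma_F,\Gamma_F]$ onto $W^{r^2}$.

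Choose $\gamma_l\in[\Gamma_F,\Gamma_F]$ with $\omega_{ij}(\gamma_l)=\lambda(i,j,l)$ for all $i,j$, and construct $a''_l$ with $\gamma=\gamma_l$. The $\eta_{\beta ij}$ are now among the cochains constructed so far.

{\em Step 4: coherent choices.} Let $\Sigma$ consist of $S'$ and of the places where $\sigma_1$, a block, or some $\eta_{\beta ij}$ is ramified. Here a cochain is called ramified at $v$ if the smallest Galois extension through which it factors is. By construction, $a''_l$ is locally trivial at every place of $\Sigma$ other than its own $n+1$ ramified places.

For $v\in\Sigma$ we choose $D_v$ so that every block which is locally trivial at $v$ vanishes identically on $D_v$. If $v\notin S'$ and $\sigma_1$ or a block ramifies at $v$, we take the group given by Proposition \ref{prop:scholz}; it acts trivially on $M$, so there is nothing to check. Otherwise, start from any $D_v$, and write $a(g)=gm_a-m_a$ on $D_v$ for each locally trivial block $a$. By surjectivity there is $g_0\in\Gamma_F$ with $a(g_0)=m_a$ for all these $a$. They all vanish on $g_0D_vg_0^{-1}$.

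All the cocycles $\sigma=\sigma_1+\varepsilon_1a_i+\varepsilon_2a'_j+\varepsilon_3a''_l$ with $\varepsilon\in\{0,1\}^3$ are admissible. For each of them choose an admissible point $y$ with sections $\rho_v$, in such a way that {\em $\rho_v$ depends only on the function $\sigma|_{D_v}$}. Put $J(\sigma)=\langle y,-\rangle\in W$.

{\em Step 5: the third difference.} Fix $i,j,l$ and $\beta$, and drop these indices. Write $\sigma_\varepsilon$ for the eight cocycles above and $\rho_{\varepsilon,v}$ for their sections. The homomorphism $\nu=(a,a',a'',s_{\sigma_1}):\Gamma\to\Pi_3$ satisfies $w_\varepsilon\circ\nu=s_{\sigma_\varepsilon}$. By Lemma \ref{lem:third},
\[
\sum_\varepsilon\operatorname{sgn}\varepsilon\cdot s_{\sigma_\varepsilon}^*c=d(\eta\cup a''+\nu^*h).
\]
So the eight cochains $\psi$ in \eqref{eq:pairing} can be chosen with alternating sum $\eta\cup a''+\nu^*h$. This gives
\[
\sum_\varepsilon\operatorname{sgn}\varepsilon\cdot J(\sigma_\varepsilon)(\beta)=\sum_v\inv_v\Big(\sum_\varepsilon\operatorname{sgn}\varepsilon\cdot\rho_{\varepsilon,v}^*\varphi-\nu^*h-\eta\cup a''\Big).
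\]
There are three kinds of local terms.
\begin{itemize}
\item If $v\notin\Sigma$, the cocycle is inflated from $D_v/I_v$ and has values in $\mu_N$. Its invariant is zero.
\item If $v\in\Sigma$ and $a''$ is unramified at $v$, then $a''|_{D_v}=0$. The sections do not depend on $\varepsilon_3$, and $\nu(D_v)\subseteq\{m_3=0\}$. So all three cochains vanish on $D_v$.
\item If $a''$ ramifies at $v$, then $a|_{D_v}=0$, and the first two cochains vanish for the same reason. On $D_v$, the cochain $\eta$ is an unramified homomorphism and $a''=\tau\circ\kappa(\varpi)$. The invariant is therefore $\pm\eta(\gamma_l)\circ\tau$, with a sign depending only on conventions.
\end{itemize}
There are $n+1$ places of the last kind, and their terms are killed by $n$. We conclude that
\[
\sum_\varepsilon\operatorname{sgn}\varepsilon\cdot J(\sigma_1+\varepsilon_1a_i+\varepsilon_2a'_j+\varepsilon_3a''_l)=\pm\lambda(i,j,l).
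\]
Each term with $\varepsilon\ne(1,1,1)$ lies in $W$ and depends on at most two of the indices. By \eqref{eq:smith}, $J$ vanishes at some $\sigma=\sigma_1+a_i+a'_j+a''_l$. This gives (i) and (ii), and (iii) holds at the ramified places of $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core} in general]
We may enlarge $S$, and we assume that it contains the real places. The map $\H^1(k,M)\to\prod_{v\text{ real}}\H^1(k_v,M)$ is onto \cite[Chapter IX, \S2]{NSW}. After twisting $V$, and adding to $S$ the places where the twist ramifies, we may assume that $[V](x_v)=0$ for all real $v$.

Let $B'\subseteq B$ be the common kernel of the homomorphisms $r_v(-,m)$. It suffices to prove the theorem for $B'$. Indeed, if $\langle y,-\rangle$ vanishes on $B'$, it is a sum of homomorphisms $r_v(-,m)$. By Lemma \ref{lem:real}, we can cancel it by translating the real components of $y$, which does not change their images in $U$.

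Choose $E$ containing $\sqrt{-1}$ and so large that Lemma \ref{lem:kill} applies to all $\beta\in B'\cap B^0$. Take $\sigma_0$ and $z$ from Lemma \ref{lem:toric}. Choose a multiple $N$ of $e$ such that, for these $\beta=[c,\varphi]$, the class $u_{\sigma_0}^*[c]$ already vanishes on $M_1\rtimes\Gamma$, where
\[
M_1=L_E/N=\Res_{E/k}\mu_N.
\]
Put $U_1=Z_{\sigma_0}$, and let $V_1\to U_1$ be the pullback of the $M_1$-torsor $Q\to Q$, $q\mapsto q^N$. This isogeny factors through $T$, and $U_1\times_QT=V^{\sigma_0}\times T$. So there is a morphism $V_1\to V^{\sigma_0}$ which is equivariant for $\tau_E:M_1\to M$.

The variety $U_1$ is quasi-projective. It is $1$-acyclic, being geometrically stably birational to $U$. The $\bar k((t))$-point of $U$ defining $\tau$ and the point $(t,1,\dots,1)$ of $Q$ have the same class in $\H^1(\bar k((t)),M)$, so they come from a point of $U_1$. The corresponding inertia homomorphism of $V_1$ is the map of $\Zhat(1)$ onto the factor $\delta=1$ of $M_1$. Its image generates the $\Gamma$-module $M_1$; in particular $V_1$ is geometrically integral.

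By the Grunwald--Wang theorem, $\Sha^1(k,M_1)=\Sha^1(E,\mu_N)=0$. As $M_1\to M$ is onto, the pullback of $\beta\in B'$ has zero trilinear form only if $\beta\in B^0$. So the image of $B'$ in $\Rcal(V_1/U_1)$ satisfies \eqref{eq:special}. We apply the case already proved to this image, to $z$, and to the union of $S$ with the ramified places of $\sigma_0$. It gives a cocycle $\sigma'$ and a point of $V_1^{\sigma'}(\Abb_k)$. The image of this point in $V^\sigma(\Abb_k)$, where $\sigma=\sigma_0+\tau_E\sigma'$, has the required properties.
\end{proof}

\subsection{End of proof of the main theorem}\label{ss:end}

We need a d\'evissage lemma, in the spirit of \cite{HW24} and \cite[\S3.4]{Linh}.

\begin{lemm}\label{lem:devissage}
Let $Y\to X$ be a $G$-torsor between varieties, and let $H\subseteq G$ be a normal $k$-subgroup which is connected or finite commutative. Suppose that $Y/H\to X$ and all the torsors $Y^\sigma\to(Y/H)^\sigma$, for $\sigma\in\Z^1(k,G)$, have property $\PD$. Then so does $Y\to X$.
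\end{lemm}
\begin{proof}
Given $x$ and $S$, there are $\nu\in\Z^1(k,G/H)$ and $z\in(Y/H)^\nu(k_\Omega)^{\nr}$ above $x$ at the places of $S$. We show that $[\nu]$ lifts to $\H^1(k,G)$. Embed $G$ in some $\SL_d$. As $\H^1(k(X),\SL_d)$ is trivial, there is a $G$-equivariant rational map $Y\dashrightarrow\SL_d$. It induces a rational map from $(Y/H)^\nu$ to $P=(\SL_d/H)^\nu$. Since $P$ is geometrically unirational, $\Br_{\nr}(P)/\Br(k)$ is finite. So after moving $z$ slightly into the domain of this map, we get a point of $P(k_\Omega)^{\nr}$. By Theorem \ref{thm:known}(iv), $P$ has a $k$-point. The fibre of $\SL_d\to\SL_d/G$ over its image has a class $[\sigma]$ lifting $[\nu]$.

We may now view $z$ as a point of $(Y/H)^\sigma$ and apply property $\PD$ for $Y^\sigma\to(Y/H)^\sigma$. This concludes the proof, since a twist of $Y^\sigma$ by a cocycle of $H^\sigma$ is a twist of $Y$ by a cocycle of $G$.
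\end{proof}

\begin{prop}\label{prop:abelian}
A torsor $f:Y\to X$ under a finite commutative $k$-group $M$, with $X$ and $Y$ both $1$-acyclic, has property $\PD$.
\end{prop}
\begin{proof}
{\em Reductions.} We use induction on $|M|$ and assume $M\neq0$. By Lemma \ref{lem:inertia}(i) there is a nonzero inertia homomorphism $\tau$. Let $M'$ be the $\Gamma$-submodule generated by its image. Then $\tau$ is an inertia homomorphism of $Y\to Y/M'$, and $Y/M'$ is $1$-acyclic by Lemma \ref{lem:inertia}(ii). By Lemma \ref{lem:devissage} and induction, we may assume that $M'=M$. By Chow's lemma and resolution of singularities, we may also assume that $X$ is quasi-projective, since a proper birational morphism of smooth varieties is onto on $k_v$-points.

Let $Y^c$ be a smooth projective $M$-equivariant compactification of $Y$. Fix $x\in X(k_\Omega)^{\nr}$ and a finite set $S$ which contains $S_X$ and the places of bad reduction of $Y^c$.

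{\em The classes.} The group $\Hcal=\H^2(\bar Y^c,\Lambda)$ is a $\Pi$-module. As $\H^1(\bar Y^c,\Lambda)=0$ and $\H^3(k,\Lambda)=0$, we have for each $\sigma$ an exact sequence
\begin{equation}\label{eq:HS}
\Br(k)\to\H^2((Y^c)^\sigma,\Lambda)\to\Hcal^{s_\sigma(\Gamma)}\to0.
\end{equation}
The middle term maps onto $\Br_{\nr}(Y^\sigma)$. So each $b\in\Hcal^\Pi$ defines a class $b^\sigma\in\Br_{\nr}(Y^\sigma)$, up to a constant. The group $\Hcal^\Pi$ may be infinite, but it is torsion and its primary components are of cofinite type. Hence there is a finite subgroup $B$ with
\[
\Hcal^\Pi=B+|M|\,\Hcal^\Pi.
\]

Let us turn the elements of $B$ into relative classes. The \'etale sheaves on the classifying stack $\mathrm BM$ are the discrete $\Pi$-modules. For the morphism $p:[Y^c/M]\to\mathrm BM$, the cone of $\Lambda\to\mathrm Rp_*\Lambda$ has no cohomology in degrees less than $2$, and has cohomology $\Hcal$ in degree $2$. So $\Hcal^\Pi$ is the $\H^2$ of the cone of $\mathrm R\Gamma(\Pi,\Lambda)\to\mathrm R\Gamma([Y^c/M],\Lambda)$. We restrict from $[Y^c/M]$ to $X$, and then to the semilocal ring $R$ of $X$ at the images of the $x_v$ for $v\in S$.

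A finite \'etale $R$-algebra is regular and semilocal. Its Picard group is trivial, and each of its Brauer classes is split by a finite \'etale extension. So $\H^1(-,\Lambda)$ and $\H^2(-,\Lambda)$ vanish on the universal cover of $\Spec R$. It follows that replacing $\mathrm R\Gamma(\Spec R,\Lambda)$ by $\mathrm R\Gamma(\pi_1(\Spec R),\Lambda)$ does not change the $\H^2$ of the cone. Passing to the limit, we get an affine open $U\subseteq X$ containing the $x_v$ for $v\in S$, and a homomorphism $B\to\Rcal(V/U)$, where $V=f^{-1}(U)$. These constructions commute with base change along $s_\sigma$. So if $b\in B$ maps to $\beta$, then $\beta^\sigma=b^\sigma$ modulo $\Br(k)$ for every $\sigma$.

{\em The twist.} By Theorem \ref{thm:known}(ii), we may move the $x_v$ with $v\notin S$ into $U$. Let $\sigma$ and $y$ be given by Theorem \ref{thm:core} for the image of $B$. Then $y$ lies above $x$ at the places of $S$, and it is orthogonal to $b^\sigma$ for $b\in B$. It remains to prove that $y$ is orthogonal to all of $\Br_{\nr}(Y^\sigma)$.

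We claim that $\Hcal^{s_\sigma(\Gamma)}=\Hcal^\Pi$. Let $b\in\Hcal^{s_\sigma(\Gamma)}$ have $\ell$-power order, for a prime $\ell$. One of the two places $v$ in Theorem \ref{thm:core}(iii) does not divide $\ell$. By smooth and proper base change, $s_0(I_v)$ fixes $b$. Hence so does $\sigma(I_v)\subseteq M$. The stabilizer of $b$ in $M$ is normalized by $s_\sigma(\Gamma)$, so it is a $\Gamma$-submodule and must be all of $M$. This proves the claim. By \eqref{eq:HS}, every class of $\Br_{\nr}(Y^\sigma)$ is then, up to a constant, of the form $b^\sigma$ with $b\in\Hcal^\Pi$.

We are left with the classes $|M|b^\sigma$ for $b\in\Hcal^\Pi$. Lift $b$ to $\tilde b\in\H^2((Y^c)^\sigma,\Lambda)$, and let $\alpha\in\Br(X)$ be its corestriction along $f^\sigma$. Corestriction commutes with residues, so $\alpha\in\Br_{\nr}(X)$. By base change, $(f^\sigma)^*\alpha$ comes from the class in $\H^2((Y^c)^\sigma,\Lambda)$ obtained by pulling back $\tilde b$ along the action $M\times(Y^c)^\sigma\to(Y^c)^\sigma$ and corestricting along the projection. The image of this class in $\Hcal$ is $\sum_{m\in M}mb=|M|b$. Hence $(f^\sigma)^*\alpha=|M|b^\sigma$ up to a constant. Finally, $f^\sigma(y)$ and $x$ agree on $S\supseteq S_X$, so Theorem \ref{thm:known}(ii) gives
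\[
\sum_v\inv_v\alpha(f^\sigma(y_v))=\sum_v\inv_v\alpha(x_v)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Being $1$-acyclic is a geometric property, so it is preserved by twisting. Proposition \ref{prop:abelian} applies to all the twists of $Y/G_{i+1}\to Y/G_i$. By Lemma \ref{lem:devissage} and induction on $i$, each $Y/G_i\to X$ has property $\PD$. Proposition \ref{prop:connected} applies to all the twists of $Y\to Y/G^\circ$, and one more application of Lemma \ref{lem:devissage} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cases}]
Case (i) is Proposition \ref{prop:connected}. In case (ii), $Y\to Y/G^\circ$ has geometrically integral fibres, so a connected \'etale cover of a compactification of $\bar Y/\bar G^\circ$ stays connected over $\bar Y$. Hence $Y/G^\circ$ is $1$-acyclic, and Theorem \ref{thm:main} applies with $r=1$.

In case (iii), let the $G_i$ be the preimages of the derived series of $G/G^\circ$. Let $Z'\to Z$ be a connected abelian \'etale cover of a smooth compactification $Z$ of $\bar Y/\bar G_i$. It splits over $\bar Y$, so $\bar Y$ dominates $Z'$. By Hodge symmetry, $\bar Y^c$ has no nonzero regular forms of positive degree, and the same then holds for $Z$ and $Z'$. Hence $\chi(\Ocal_{Z'})=\chi(\Ocal_Z)=1$, and the cover has degree $1$.

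In case (iv), $G$ acts on the K3 surface. Let $G_1$ be the subgroup acting trivially on its $2$-form, so that $G/G_1$ is commutative, and continue with the derived series of $G_1$. Over $\bar k$, the quotients $Y/G_i$ with $i\ge1$ are birational to K3 surfaces, while $X$ is birational to a K3, an Enriques or a rational surface \cite[Chapter 15]{Huy}. The second possibility is excluded, so all these varieties are $1$-acyclic.
\end{proof}

\begin{remk}\label{rem:class}
One may ask whether Theorem \ref{thm:main} holds for all solvable $G$ when only $X$ and $Y$ are $1$-acyclic. We sketch why this looks hard; nothing above depends on this remark. Let $\ell$ be an odd prime and $G=(\Zbb/\ell)^r\rtimes\{\pm1\}$. The Godeaux--Serre construction gives a smooth complete intersection over $\Qbb$ on which the involutions of $G$ have fixed points and the elements of order $\ell$ have none, with a rational point in the free locus $Y$. Then $Y$ and $Y/G$ are $1$-acyclic, but $Y/(\Zbb/\ell)^r$ is not. Property $\PD$, with Frobenius classes prescribed at a few good primes, would give a $G$-extension of $\Qbb$ whose inertia groups all have order at most $2$. Its quadratic subfield would have a class group of $\ell$-rank at least $r$. To our knowledge, the existence of such fields for all $r$ is an open problem.
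\end{remk}

\begin{thebibliography}{NSW08}

\bibitem[Bor96]{Bor} M. Borovoi. The Brauer--Manin obstructions for homogeneous spaces with connected or abelian stabilizer. {\em J. reine angew. Math.}, 473:181--194, 1996.

\bibitem[BN23]{BN} M. Bright and R. Newton. Evaluating the wild Brauer group. {\em Invent. Math.}, 234:819--891, 2023.

\bibitem[Cao18]{Cao} Y. Cao. Approximation forte pour les vari\'et\'es avec une action d'un groupe lin\'eaire. {\em Compos. Math.}, 154:773--819, 2018.

\bibitem[CTS87]{CTSa} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc. La descente sur les vari\'et\'es rationnelles, II. {\em Duke Math. J.}, 54:375--492, 1987.

\bibitem[CTS21]{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov. {\em The Brauer--Grothendieck Group}. Springer, 2021.

\bibitem[Dem21]{Dem21} J. L. Demeio. Ramified descent. arXiv:2112.00843, 2021.

\bibitem[Dem26]{Dem26} J. L. Demeio. Solvable descent and the Grunwald problem for solvable groups. arXiv:2604.18099, 2026.

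\bibitem[Har94]{Har} D. Harari. M\'ethode des fibrations et obstruction de Manin. {\em Duke Math. J.}, 75:221--260, 1994.

\bibitem[HS05]{HS} D. Harari and A. N. Skorobogatov. Non-abelian descent and the arithmetic of Enriques surfaces. {\em Int. Math. Res. Not.}, 2005(52):3203--3228, 2005.

\bibitem[HW20]{HW20} Y. Harpaz and O. Wittenberg. Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse. {\em J. Amer. Math. Soc.}, 33:775--805, 2020.

\bibitem[HW24]{HW24} Y. Harpaz and O. Wittenberg. Supersolvable descent for rational points. {\em Algebra Number Theory}, 18:787--814, 2024.

\bibitem[Huy16]{Huy} D. Huybrechts. {\em Lectures on K3 Surfaces}. Cambridge University Press, 2016.

\bibitem[Isk71]{Isk} V. A. Iskovskikh. A counterexample to the Hasse principle for a system of two quadratic forms in five variables. {\em Mat. Zametki}, 10:253--257, 1971.

\bibitem[Kim15]{Kim} M. Kim. Arithmetic Chern--Simons theory I. arXiv:1510.05818, 2015.

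\bibitem[Lin23]{Linh} Nguyen M. Linh. On the descent conjecture for rational points and zero-cycles. arXiv:2305.13228, 2023.

\bibitem[NSW08]{NSW} J. Neukirch, A. Schmidt, and K. Wingberg. {\em Cohomology of Number Fields}. Second edition, Springer, 2008.

\bibitem[Ser77]{Ser77} J.-P. Serre. Modular forms of weight one and Galois representations. In {\em Algebraic Number Fields (Durham, 1975)}, pages 193--268. Academic Press, 1977.

\bibitem[Ser94]{Ser94} J.-P. Serre. {\em Cohomologie galoisienne}. Fifth edition, Springer, 1994.

\bibitem[Sko01]{Sko} A. N. Skorobogatov. {\em Torsors and Rational Points}. Cambridge University Press, 2001.

\bibitem[Smi17]{Smith} A. Smith. $2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture. arXiv:1702.02325, 2017.

\bibitem[Tia26]{Tian} Y. Tian. A simpler approach to a descent conjecture of Wittenberg. arXiv:2604.08146, 2026.

\bibitem[Wit24]{Wit} O. Wittenberg. Park City lecture notes: around the inverse Galois problem. arXiv:2302.13719, 2024.

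\end{thebibliography}
\end{document}
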